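\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}_{\rm cyl}}
\newcommand{\Prad}{\mathcal{P}_{\rm rad}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[An elementary proof of compactness for the GJMS equation]
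{An elementary proof of compactness for singular solutions to the sixth order GJMS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Andrade, do \'O, Ratzkin and Wei: the complete conformal metrics of constant positive sixth order $Q$-curvature on a sphere with $N$ punctures form a compact set once the distances between the punctures and the necksizes are bounded from below.
Moving spheres bound the gradient of the logarithm of the conformal factor, and the upper estimate follows directly.
A sign lemma for a linear ODE gives an explicit inequality between necksizes and Pohozaev invariants, which yields both the lower estimate and the convergence of the necksizes.
No classification theorem, asymptotic expansion or removable singularity theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

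The singular Yamabe problem and its higher order versions ask for complete conformal metrics of constant curvature on the complement of a closed set.
On a finitely punctured sphere, a sequence of such metrics can degenerate in two evident ways: two punctures can collide, or the necks along one end can pinch.
Pollack \cite{Pollack} proved for the scalar curvature that nothing else can happen, and Andrade, do \'O, Ratzkin and Wei \cite{AORW} extended this to the sixth order $Q$-curvature.
The purpose of this paper is to give a simpler proof of their theorem.

Throughout, $n\geq7$, $g_0$ is the round metric on $\Ss^n$, and
\[
\gamma=\frac{n-6}{2},\qquad \alpha=\frac{n+6}{n-6},\qquad
Q_n=\frac{n(n^2-4)(n^2-16)}{32},\qquad c_n=\gamma Q_n,\qquad f(s)=c_ns^{\alpha}.
\]
Note that $\alpha\gamma=\gamma+6$.
Let $\Lambda=\{p_1,\dots,p_N\}\subset\Ss^n$ with $N\geq2$.
A metric $g=U^{4/(n-6)}g_0$ on $\Ss^n\setminus\Lambda$ has sixth order $Q$-curvature $Q^6_g\equiv Q_n$ exactly when
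\begin{equation}\tag{$\mathcal Q_{g_0}$}\label{eq:sphere}
P^6_{g_0}U=f(U)\quad\text{on}\quad\Ss^n\setminus\Lambda,
\end{equation}
where
\[
P^6_{g_0}=\Big(-\Delta_{g_0}+\frac{(n-6)(n+4)}4\Big)\Big(-\Delta_{g_0}+\frac{(n-4)(n+2)}4\Big)\Big(-\Delta_{g_0}+\frac{n(n-2)}4\Big)
\]
is the conformally covariant operator of Graham, Jenne, Mason and Sparling \cite{GJMS}.
In any stereographic coordinates we have $g=u^{4/(n-6)}|\ud x|^2$, with $u=u_{\rm sph}U$ and $u_{\rm sph}(x)=(2/(1+|x|^2))^{\gamma}$, and the equation becomes
\begin{equation}\tag{$\mathcal Q_{\R^n}$}\label{eq:flat}
(-\Delta)^3u=f(u)\quad\text{in}\quad\R^n\setminus\Gamma.
\end{equation}
Here $\Gamma\neq\varnothing$ is the image of $\Lambda$ in $\R^n$; one puncture is allowed to lie at infinity.
We call $U$, and also $u$, a \emph{singular solution} if $U$ is a smooth positive solution to \eqref{eq:sphere} that tends to $+\infty$ at each point of $\Lambda$.
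The moduli space under study is
\[
\mathcal M^6_N=\big\{g\in[g_0]:\ g\text{ is complete on }\Ss^n\setminus\Lambda\text{ for some $\Lambda$ with }\#\Lambda=N,\ Q^6_g\equiv Q_n\big\}.
\]

The models for the ends of these metrics are described by the following result.
It appears in a preprint of Andrade and Wei \cite{AW}, and K\"onig \cite{Konig} recently proved it for all powers of the Laplacian.
We quote it only to explain the terminology.

\begin{theoremletter}\label{thmA}
Every positive solution to \eqref{eq:flat} with $\Gamma=\{0\}$ and a non-removable singularity has the form $|x|^{-\gamma}v_\varepsilon(T-\ln|x|)$, where $T\in\R$ and $v_\varepsilon$ is a periodic function determined by $\varepsilon=v_\varepsilon(0)=\min v_\varepsilon>0$.
\end{theoremletter}

In \cite{AORW}, the necksize of $g\in\mathcal M^6_N$ at $p_j$ is the number $\varepsilon$ in the expansion
\[
u(x)=(1+\mathrm o(1))\,|x|^{-\gamma}v_\varepsilon(T-\ln|x|)\quad\text{as}\quad x\to0,
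\]
written in stereographic coordinates centered at $p_j$.
In these coordinates
\begin{equation}\label{eq:sin}
|x|=\tan(\rho/2)\quad\text{and}\quad|x|^\gamma u=(\sin\rho)^\gamma U,\quad\text{where}\quad\rho=\ud_{g_0}(\cdot,p_j).
\end{equation}
Hence the next definition gives the same number, and it does not presuppose an expansion.

\begin{definition}\label{def:neck}
The \emph{necksize} of $g=U^{4/(n-6)}g_0\in\mathcal M^6_N$ at $p_j$ is
\[
\varepsilon_j(g)=\liminf_{\xi\to p_j}\,\ud_{g_0}(\xi,p_j)^{\gamma}\,U(\xi).
\]
\end{definition}

We can now state the result, which for $N\geq3$ is the main theorem of \cite{AORW}.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and $0<\delta_1,\delta_2<1$. Every sequence $g_k=U_k^{4/(n-6)}g_0$ in
\[
\mathcal Q^6_{\delta_1,\delta_2}=\big\{g\in\mathcal M^6_N:\ \ud_{g_0}(p_j,p_\ell)\geq\delta_1\text{ for all }j\neq\ell,\ \ \varepsilon_j(g)\geq\delta_2\text{ for all }j\big\}
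\]
has a subsequence converging to a metric $g_\infty=U_\infty^{4/(n-6)}g_0\in\mathcal Q^6_{\delta_1,\delta_2}$ in the following sense: the punctures converge, $U_k\to U_\infty$ in $\mathcal C^\infty_{\rm loc}$ away from the limit punctures, and $\varepsilon_j(g_k)\to\varepsilon_j(g_\infty)$ for each $j$.
In particular, $\mathcal Q^6_{\delta_1,\delta_2}$ is sequentially compact in the Gromov--Hausdorff topology.
\end{theorem}

\begin{remark}
These manifolds have infinite diameter, so Gromov--Hausdorff convergence has its usual pointed meaning.
The convergence established in \cite[Section~6]{AORW} is likewise smooth convergence on compact sets to a complete metric.
\end{remark}

We next compare our argument with earlier ones.
Pollack's proof was adapted to the fourth order in \cite{AOR} and to the sixth order in \cite{AORW}, and a fractional version is outlined in \cite{ADORW}.
In \cite{AORW}, the upper estimate comes from a superharmonicity theorem \cite{NY}, moving planes for a system of three equations, and a blow-up argument that ends with the classification of entire solutions \cite{WX}.
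A vanishing limit is excluded by a second rescaling, a Harnack inequality adapted from \cite{CM}, and an expansion in Green functions.
Completeness of the limit comes from a removable singularity theorem \cite{HLY}.
Finally, necksizes are tied to Pohozaev invariants through Theorem~\ref{thmA}, the asymptotics at a puncture, and an energy ordering lemma from \cite{AW}.
We use none of these results.
Beyond calculus and conformal covariance, we need only interior Schauder estimates and the classical formula for the Green function of $P^6_{g_0}$.

We keep Pollack's plan of combining the convexity of round balls with a conserved quantity, and carry it out with two inequalities.
The first is
\[
|\nabla\ln u(x)|\leq\frac{n-6}{\operatorname{dist}(x,\Gamma)}.
\]
It is already a Harnack inequality, and inserting it in the integral form of the equation gives the upper estimate.
The second says that if two ends have necksizes $a<b$, then their Pohozaev invariants differ by at least the error of the trapezoidal rule for $\int_a^bf$.
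With $a=0$ this gives a uniform lower estimate, so that the limit is automatically positive and complete.
With $a>0$ it gives the convergence of the necksizes.

Several ideas are borrowed.
The convexity of balls is due to Schoen \cite{Schoen} for the scalar curvature and is \cite[Lemma~5.1]{AORW} in the present setting.
We reprove it by Li's integral method of moving spheres \cite{Li}, which was applied to singular solutions in \cite{JX,DY}.
The cutoff argument in Lemma~\ref{lm:integral} is standard; compare \cite[Section~2]{JX}.
Deducing gradient bounds from moving spheres is a technique of Li and his collaborators (see \cite[Section~2.1]{LN}), and for radial solutions the step from a gradient bound to an upper bound occurs in \cite[(2.4)]{ADKRWY}.
Limits of translates along an end are used together with the Pohozaev invariant in \cite{KMPS}.
Lemma~\ref{lm:sign} is inspired by the fourth order comparison arguments of \cite{vdB,FK} and by the sign patterns of cyclic feedback systems \cite{MPS}.
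Its closest relative is \cite[Proposition~3.3]{Konig}, which excludes double zeros at every order by a different method and implies the evenness in Corollary~\ref{cor:signs}.
The case $a=0$ of our second inequality is contained in \cite[Lemma~2.3]{ADKRWY}.
The case $a>0$ is a quantitative form of the energy ordering of \cite{AW}, and we have not seen it elsewhere.

The paper is organized as follows.
Section~\ref{sec:cyl} rewrites the equation on the cylinder.
Section~\ref{sec:del} contains the sign lemma, and Section~\ref{sec:poh} deduces from it the inequality for Pohozaev invariants.
The upper and lower estimates are proved in Section~\ref{sec:est}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Cylindrical coordinates}\label{sec:cyl}

In this section we record the form of \eqref{eq:flat} in the Emden--Fowler variables
\begin{equation}\label{eq:EF}
t=-\ln|x|,\qquad\theta=x/|x|,\qquad v(t,\theta)=|x|^\gamma u(x).
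\end{equation}
Set $D=-\Delta_\theta+(\gamma+2)^2$. The polar form of the Laplacian gives
\[
-\Delta\big(|x|^{-\beta}\phi(t,\theta)\big)=|x|^{-\beta-2}\big(D-(\partial_t+\beta-\gamma-2)^2\big)\phi .
\]
Using this with $\beta=\gamma,\gamma+2,\gamma+4$, we find that \eqref{eq:flat} is equivalent to
\begin{equation}\tag{$\mathcal C$}\label{eq:cyl}
P^6_{\rm cyl}v:=\big(D-(\partial_t+2)^2\big)\big(D-\partial_t^2\big)\big(D-(\partial_t-2)^2\big)v=f(v).
\end{equation}
The product is even in $\partial_t$, so
\[
P^6_{\rm cyl}=-\partial_t^6+A_4\partial_t^4-A_2\partial_t^2+A_0,
\]
where each $A_i$ is a real polynomial in $\Delta_\theta$, and hence is symmetric on $\Ss^{n-1}$.
For functions of $t$ alone, regrouping the six first order factors turns \eqref{eq:cyl} into
\begin{equation}\tag{$\mathcal O$}\label{eq:ode}
Lv:=L_2L_1L_0v=f(v),\qquad L_i=\mu_i-\partial_t^2,\qquad\mu_i=(\gamma+2i)^2.
\end{equation}
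On such functions $A_4$ and $A_0$ act as the constants $K_4=\mu_0+\mu_1+\mu_2$ and $K_0=\mu_0\mu_1\mu_2$.

\section{Delaunay solutions}\label{sec:del}

This section determines some signs at a minimum point of a bounded solution to \eqref{eq:ode}.

\begin{definition}
A \emph{Delaunay solution of necksize $\varepsilon>0$} is a solution $v$ to \eqref{eq:ode} on $\R$ such that $v$ and each of its derivatives are bounded and $v(0)=\min v=\varepsilon$.
We regard $v\equiv0$ as the Delaunay solution of necksize $0$.
\end{definition}

We will not need to know that these solutions are periodic, or for which $\varepsilon$ they exist.
Everything we use follows from one linear lemma, in which $\mu_0,\mu_1,\mu_2$ may be any positive numbers.

\begin{lemma}\label{lm:sign}
Let $q$ be continuous and positive on $\R$, and let $z\not\equiv0$ solve $L_2L_1L_0z=qz$, with $z,z',\dots,z^{(5)}$ bounded.
If $z$ is even, then the values of $z$, $L_0z$, $L_1L_0z$ at $0$ are all positive or all negative.
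If $z$ is odd, the same is true of their first derivatives.
\end{lemma}

\begin{proof}
We show that any other signs force $z$ to oscillate with growing slope.
Put $x_0=z$, $x_1=-L_0z$, $x_2=L_1L_0z$ and $(q_0,q_1,q_2)=(1,1,q)$.
Extend these to all $i\in\mathbb Z$ by $x_{i+3}=-x_i$, $q_{i+3}=q_i$ and $\mu_{i+3}=\mu_i$. Then
\begin{equation}\label{eq:cycle}
x_i''=\mu_ix_i+q_ix_{i+1}\quad\text{for all}\quad i\in\mathbb Z.
\end{equation}
By uniqueness for the initial value problem, there is no time at which all the $x_i$ and $x_i'$ vanish.
By \eqref{eq:cycle}, therefore, no $x_i$ vanishes on a half-line.
Consider the conditions
\begin{equation}\tag{$S_i$}
x_i,\ x_i',\ x_{i+1},\ x_{i+1}',\ x_{i+2}\ \geq\ 0,
\end{equation}
which depend only on $i$ modulo $6$.

Let $b_i=x_i(0)+x_i'(0)$, where one of the two terms is zero by parity.
If the lemma fails, then $b_ib_{i+1}\geq0$ for some $i$.
Replacing $i$ by $i+3$ if necessary, we have $b_i,b_{i+1}\geq0$.
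One of $b_{i-1}$ and $b_{i+2}=-b_{i-1}$ is also nonnegative.
Hence some $(S_m)$ holds at the time $t_m:=0$, and we may take $m\geq1$.

\smallskip
\noindent{\bf Step 1.} \emph{There are times $t_m\leq t_{m-1}\leq t_{m-2}\leq\cdots$ tending to $\infty$ such that $(S_i)$ holds on $[t_i,t_{i-1}]$ and $x_{i-1}(t_{i-1})=0$ for every $i\leq m$.}

Suppose that $(S_i)$ holds at $t_i$, and let $t_{i-1}=\inf\{t>t_i:x_{i+2}(t)<0\}$.
By variation of constants, if $y''\geq\mu y$ with $\mu>0$, then the inequalities $y,y'\geq0$ persist forward in time.
Applying this to $x_{i+1}$ and then to $x_i$ shows that $(S_i)$ persists up to $t_{i-1}$.
If $t_{i-1}=\infty$, then $x_i$ is bounded, convex and nondecreasing on $[t_i,\infty)$, so it is constant there, and the constant is zero by \eqref{eq:cycle}.
This was excluded, so $t_{i-1}<\infty$.
At this time $x_{i-1}=-x_{i+2}$ vanishes and has nonnegative derivative, so $(S_{i-1})$ holds and the induction continues.
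If the times had a finite limit, all six conditions would hold there, and all $x_i$ and $x_i'$ would vanish. This proves Step~1.

\smallskip
\noindent{\bf Step 2.} \emph{The slopes of $z$ at the times $t_0,t_{-3},t_{-6},\dots$ lead to a contradiction.}

Let $a=t_0$, $s=t_{-2}$, $b=t_{-3}$, $\lambda=\sqrt{\mu_1}$, and $y=x_{-2}=\mu_0z-z''$.
By Step~1 we have $z(a)=z(b)=y(s)=0$.
On $[a,s]$, conditions $(S_0)$ and $(S_{-1})$ give $z,z'\geq0\geq y$.
On $[s,b]$, condition $(S_{-2})$ gives $z,y'\geq0$ and $y''\geq\lambda^2y$.
Thus $e^{\lambda t}(y'-\lambda y)$ is nondecreasing on $[s,b]$, and so $y'\geq\lambda y$ there. Consequently,
\begin{align*}
\frac{z'(b)^2-z'(a)^2}{2}=-\int_a^bz'y\geq-\int_s^bz'y=\int_s^bzy'
\geq\lambda\int_s^bzy\geq\lambda\int_a^bzy=\lambda\int_a^b\big(z'^2+\mu_0z^2\big).
\end{align*}
The same computation applies to $(-1)^kz$ on $[t_{-3k},t_{-3k-3}]$. Summing, we obtain
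\begin{equation}\label{eq:growth}
z'(t_{-3k})^2\geq2\lambda\int_{t_0}^{t_{-3k}}\big(z'^2+\mu_0z^2\big)\quad\text{for all}\quad k\geq1.
\end{equation}
Since $z'$ is bounded, it follows that $z'\in L^2(t_0,\infty)$.
Since $z''$ is bounded, this forces $z'(t)\to0$ as $t\to\infty$.
Letting $k\to\infty$ in \eqref{eq:growth} now gives $z\equiv0$ on $[t_0,\infty)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:signs}
Every Delaunay solution $v$ is even, and $v''$, $L_2v''$, $L_1L_2v''$ are nonnegative at $0$.
If $w$ is a Delaunay solution of larger necksize and $z=w-v$, then $z$, $L_0z$, $L_1L_0z$ are positive at $0$.
\end{corollary}

\begin{proof}
The difference of two solutions $w>0$ and $v\geq0$ to \eqref{eq:ode} solves $Lz=qz$, where $q=\int_0^1f'(sw+(1-s)v)\,\ud s>0$.
For the first assertion we may assume that $v$ is not constant.
The difference $v(t)-v(-t)$ is odd and has zero derivative at $0$, so it vanishes identically by Lemma~\ref{lm:sign}.
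Hence $v'$ is an odd solution to $Lz=f'(v)z$, and $v''(0)\geq0$.
The lemma, with the three factors in reverse order, gives the first three signs.
Finally, $w-v$ is even and positive at $0$, so the lemma gives the other three.
\end{proof}

\section{Pohozaev invariants}\label{sec:poh}

We now introduce the conserved quantity of \eqref{eq:cyl} and compare it with the necksize.
Let $F(s)=\int_0^sf$, let $\ud\theta$ be the rotation invariant probability measure on $\Ss^{n-1}$, and abbreviate $v_i=\partial_t^iv$.
For a solution $v$ to \eqref{eq:cyl} on $I\times\Ss^{n-1}$, where $I$ is an interval, set
\begin{equation}\label{eq:poh}
\begin{split}
\Pc(v)=\int_{\{t\}\times\Ss^{n-1}}\Big(&-v_1v_5+v_2v_4-\tfrac12v_3^2+v_1A_4v_3-\tfrac12v_2A_4v_2\\
&-\tfrac12v_1A_2v_1+\tfrac12vA_0v-F(v)\Big)\ud\theta .
\end{split}
\end{equation}
By the symmetry of the $A_i$, the $t$-derivative of this integral is $\int v_1(P^6_{\rm cyl}v-f(v))\,\ud\theta=0$, so it does not depend on $t$.
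Our sign convention is opposite to that of \cite{AORW}.

\begin{definition}
The \emph{radial Pohozaev invariant} of $g\in\mathcal M^6_N$ at $p_j$ is $\Prad(g,p_j)=\Pc(v)$.
Here $v$ is given by \eqref{eq:EF} in stereographic coordinates centered at $p_j$, on a ball about $p_j$ that contains no other puncture.
\end{definition}

Two such coordinate systems differ by an orthogonal map, so they give the same value.
For $0\leq a\leq b$, define
\[
\tau(a,b)=\frac{b-a}{2}\big(f(a)+f(b)\big)-\int_a^bf(s)\,\ud s=\frac12\int_a^b(s-a)(b-s)f''(s)\,\ud s .
\]
Since $f''>0$, this number is positive when $a<b$, and it increases when $[a,b]$ is enlarged.

\begin{proposition}\label{prop:gap}
If $v$ and $w$ are Delaunay solutions of necksizes $0\leq a<b$, then
\[
\Pc(w)-\Pc(v)\geq\tau(a,b).
\]
In particular, $\Pc(w)\geq\tau(0,b)>0$.
\end{proposition}

\begin{proof}
Put $z=w-v$ and $y=w+v$, and evaluate \eqref{eq:poh} at $t=0$, where all derivatives of odd order vanish. This gives
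\begin{align*}
2\big(\Pc(w)-\Pc(v)\big)+2\int_a^bf&=z''y^{(4)}+z^{(4)}y''-K_4z''y''+K_0zy\\
&=z\,Ly+z\,(L_1L_2y'')+(L_0z)(L_2y'')+(L_1L_0z)\,y'',
\end{align*}
where the second equality is checked by expanding the products.
The last three terms are nonnegative by Corollary~\ref{cor:signs}, and $z\,Ly=(b-a)(f(a)+f(b))$ by \eqref{eq:ode}.
\end{proof}

\section{Uniform estimates}\label{sec:est}

In this section we bound singular solutions from above and from below.
We start from a classical fact (see, for instance, \cite{Beckner}): $P^6_{g_0}$ is invertible, and its Green function is a positive multiple of $|\xi-\zeta|^{-2\gamma}$, where $|\xi-\zeta|$ is the distance in $\R^{n+1}$.
This is the fundamental solution of $(-\Delta)^3$, transported to the sphere.

\begin{lemma}\label{lm:integral}
There is $\kappa=\kappa(n)>0$ such that every singular solution satisfies, away from the punctures,
\begin{equation}\label{eq:integral}
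U(\xi)=\kappa\int_{\Ss^n}\frac{U(\zeta)^\alpha}{|\xi-\zeta|^{2\gamma}}\,\ud\zeta
\qquad\text{and}\qquad
u(y)=\kappa\int_{\R^n}\frac{u(z)^\alpha}{|y-z|^{2\gamma}}\,\ud z .
\end{equation}
\end{lemma}

\begin{proof}
For small $r>0$, take a smooth cutoff $0\leq\eta\leq1$ that vanishes within distance $r$ of $\Lambda$, equals $1$ beyond distance $2r$, and satisfies $|\nabla^i\eta|\leq Cr^{-i}$ for $i\leq6$.
Let $\chi=\eta^{\gamma+6}$ and $\phi\in\mathcal C^\infty(\Ss^n)$.
The function $P^6_{g_0}(\chi\phi)-\chi P^6_{g_0}\phi$ is supported in a set of volume at most $Cr^n$, and its absolute value is at most $C_\phi r^{-6}\eta^\gamma=C_\phi r^{-6}\chi^{1/\alpha}$.
We test \eqref{eq:sphere} with $\chi\phi$ and use H\"older's inequality. Since $n(1-1/\alpha)-6=6/\alpha$, we get
\[
\Big|\int_{\Ss^n}\chi\big(c_nU^\alpha\phi-UP^6_{g_0}\phi\big)\Big|\leq C_\phi\,r^{6/\alpha}\Big(\int_{\Ss^n}\chi U^\alpha\Big)^{1/\alpha}.
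\]
For $\phi=1$, one more use of H\"older's inequality yields $\int\chi U^\alpha\leq C(\int\chi U^\alpha)^{1/\alpha}$, with $C$ independent of $r$. Hence $U\in L^\alpha(\Ss^n)$.
Letting $r\to0$ for general $\phi$ shows that $P^6_{g_0}U=c_nU^\alpha$ in the sense of distributions on all of $\Ss^n$.
This gives the first formula, both sides of which are continuous off $\Lambda$.
The second is the same formula in stereographic coordinates, where $|y-z|^{-2\gamma}=u_{\rm sph}(y)u_{\rm sph}(z)|\xi-\zeta|^{-2\gamma}$ and $\ud\zeta=u_{\rm sph}^{\alpha+1}\ud z$.
\end{proof}

The next lemma expresses the convexity of round balls with respect to $g$.

\begin{lemma}\label{lm:convex}
Let $u$ be a singular solution and $0<\lambda<\operatorname{dist}(x_0,\Gamma)$. Then
\[
\gamma u(y)+(y-x_0)\cdot\nabla u(y)\geq0\quad\text{whenever}\quad|y-x_0|=\lambda.
\]
\end{lemma}

\begin{proof}
Conformal transformations preserve the class of singular solutions, so we may take $x_0=0$.
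Let $R=\operatorname{dist}(0,\Gamma)$. For $0<\lambda<R$, the Kelvin transform
\[
u_\lambda(y)=\lambda^{-2\gamma}|y^*|^{2\gamma}u(y^*),\qquad y^*=\lambda^2y/|y|^2,
\]
is again a singular solution, and all of its punctures lie in $B_\lambda$.
Since $U:\Ss^n\to(0,\infty]$ is continuous, $|z|^{2\gamma}u(z)$ has a limit in $(0,\infty]$ at infinity, and $u_\lambda(y)$ is a continuous function of $(\lambda,y)$ with values in $(0,\infty]$.
Moreover, $u_\lambda-u$ is smooth near the hypersurface $\{|y|=\lambda\}$ and vanishes on it. Hence
\[
h_\lambda(y)=\frac{u_\lambda(y)-u(y)}{\lambda^2-|y|^2}
\]
extends to a continuous function from $\{(\lambda,y):0<\lambda<R,\ |y|\leq\lambda\}$ to $(-\infty,\infty]$.
On $|y|=\lambda$ it equals $\lambda^{-2}(\gamma u+y\cdot\nabla u)$.
The set $J=\{\lambda:h_\lambda\geq0\text{ on }\overline B_\lambda\}$ is closed in $(0,R)$, so it suffices to show that $J$ is nonempty and open.

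Choose $r\in(0,R)$ so small that $|y|^\gamma u(y)$ increases along rays in $\overline B_r$, and let $0<|y|<\lambda<r$.
If $|y^*|\leq r$, then $|y|^\gamma u_\lambda(y)=|y^*|^\gamma u(y^*)\geq|y|^\gamma u(y)$.
Otherwise $u_\lambda(y)\geq\lambda^{-2\gamma}\inf_{|z|\geq r}|z|^{2\gamma}u(z)$, which exceeds $\max_{\overline B_r}u$ when $\lambda$ is small.
Thus $J\neq\varnothing$.

Next, write \eqref{eq:integral} for $u_\lambda$ and for $u$, substitute $z\mapsto z^*$ in the integrals over $\R^n\setminus B_\lambda$, and subtract.
For $y\in B_\lambda$ with $u_\lambda(y)<\infty$, the result is
\[
h_\lambda(y)=\kappa\int_{B_\lambda}k(y,z)\big(u_\lambda(z)^\alpha-u(z)^\alpha\big)\ud z,
\]
where
\[
k(y,z)=\frac{|y-z|^{-2\gamma}-\big(|y-z|^2+\lambda^{-2}(\lambda^2-|y|^2)(\lambda^2-|z|^2)\big)^{-\gamma}}{\lambda^2-|y|^2}>0 .
\]
As $y\to y_0\in\partial B_\lambda$, the kernel tends to $\gamma\lambda^{-2}(\lambda^2-|z|^2)|y_0-z|^{-2\gamma-2}$, which is also positive.
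If $\lambda\in J$, then $u_\lambda^\alpha-u^\alpha\geq0$ in $B_\lambda$, with strict inequality near the punctures of $u_\lambda$.
Therefore $h_\lambda>0$ in $B_\lambda$ and, by Fatou's lemma, on $\partial B_\lambda$.
By continuity and the compactness of $\overline B_\lambda$, all nearby radii belong to $J$.
\end{proof}

The upper estimate and the Harnack inequality follow at once.

\begin{proposition}\label{prop:upper}
Let $u$ be a singular solution and $d(x)=\operatorname{dist}(x,\Gamma)$. Then
\begin{equation}\label{eq:upper}
u\leq C_0\,d^{-\gamma}\qquad\text{and}\qquad|\nabla^iu|\leq C_i\,d^{-i}u\quad\text{for all}\quad i\geq1,
\end{equation}
where $C_i$ depends only on $n$ and $i$. If $\Gamma=\{0\}$, then $u$ is radial.
\end{proposition}

\begin{proof}
Fix $x\notin\Gamma$ and a unit vector $e$. By Lemma~\ref{lm:convex},
\begin{equation}\label{eq:direction}
e\cdot\nabla\ln u(x)\geq-\gamma/\lambda\quad\text{whenever}\quad\overline B_\lambda(x-\lambda e)\cap\Gamma=\varnothing.
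\end{equation}
If $\Gamma=\{0\}$ and $e\perp x$, then every $\lambda>0$ is allowed, for both $e$ and $-e$. Thus $e\cdot\nabla u(x)=0$, and $u$ is radial.

In general every $\lambda<d(x)/2$ is allowed, so $|\nabla\ln u|\leq2\gamma/d$.
Hence the function $\tilde u(y)=u(x+d(x)y)/u(x)$ satisfies $|\nabla\ln\tilde u|\leq4\gamma$ and $e^{-2\gamma}\leq\tilde u\leq e^{2\gamma}$ on $B_{1/2}$.
Restricting the integral in \eqref{eq:integral} to $B_{d(x)/2}(x)$ gives
\[
u(x)\geq c(n)\,d(x)^6u(x)^\alpha,
\]
which is the first bound because $\alpha-1=6/\gamma$.
It also shows that the coefficient in the equation $(-\Delta)^3\tilde u=c_nd(x)^6u(x)^{\alpha-1}\tilde u^\alpha$ is bounded in terms of $n$.
Interior Schauder estimates then bound every derivative of $\tilde u$ at $0$, which is the second bound.
\end{proof}

We turn to the lower estimate.
The conformal factor of a metric with positive necksizes is a singular solution, so the results above apply to it.
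In particular, its necksizes are finite.

\begin{proposition}\label{prop:lower}
Let $g=U^{4/(n-6)}g_0\in\mathcal Q^6_{\delta_1,\delta_2}$.
\begin{enumerate}
\item[{\rm(a)}] For each $j$ there is a Delaunay solution $w$ of necksize $\varepsilon_j(g)$ with $\Pc(w)=\Prad(g,p_j)$.
\item[{\rm(b)}] There is $c=c(n,\delta_1,\delta_2)>0$ such that $U\geq c\,\ud_{g_0}(\cdot,\Lambda)^{-\gamma}$ on $\Ss^n\setminus\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use stereographic coordinates centered at $p_j$, and let $T=-\ln\tan(\delta_1/4)$.
By \eqref{eq:sin}, the other punctures lie in $\{|x|\geq\tan(\delta_1/2)\}$, and $\tan(\delta_1/2)\geq2e^{-T}$.
Thus $d(x)=|x|$ for $|x|\leq e^{-T}$, and \eqref{eq:upper} becomes
\begin{equation}\label{eq:cylbounds}
v\leq C(n)\quad\text{and}\quad|\nabla^iv|\leq C(n,i)\,v\quad\text{on}\quad[T,\infty)\times\Ss^{n-1}.
\end{equation}

(a) Let $\varepsilon=\varepsilon_j(g)$, which is the lower limit of $v$ as $t\to\infty$.
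Choose $t_k\to\infty$ and $\theta_k\to\theta_\infty$ with $v(t_k,\theta_k)\to\varepsilon$.
By \eqref{eq:cylbounds}, a subsequence of $v(t_k+\cdot,\cdot)$ converges in $\mathcal C^\infty_{\rm loc}(\R\times\Ss^{n-1})$ to a solution $w$ to \eqref{eq:cyl}.
This limit and its derivatives are bounded, $w\geq\varepsilon=w(0,\theta_\infty)$, and $\Pc(w)=\Pc(v)$.
Since $w\geq\varepsilon>0$, \eqref{eq:sin} shows that $|x|^{-\gamma}w$ is a singular solution with punctures at $0$ and $\infty$.
It is radial by Proposition~\ref{prop:upper}, so $w$ is a Delaunay solution of necksize $\varepsilon$.

(b) By \eqref{eq:cylbounds}, the integrand in \eqref{eq:poh} is at most $C(n)v^2$, and $\max_\theta v(t,\theta)\leq C(n)\min_\theta v(t,\theta)$.
Together with (a) and Proposition~\ref{prop:gap}, this gives
\[
0<\tau(0,\delta_2)\leq\Pc(v)\leq C(n)\min_\theta v(t,\theta)^2\quad\text{for all}\quad t\geq T.
\]
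By \eqref{eq:sin}, this is the desired bound within distance $\delta_1/2$ of each puncture.
It follows that $\int_{\Ss^n}U^\alpha\geq c(n,\delta_1,\delta_2)$.
By \eqref{eq:integral} we have $U\geq2^{-2\gamma}\kappa\int_{\Ss^n}U^\alpha$, which gives the bound on the rest of the sphere.
\end{proof}

\section{Compactness result}\label{sec:main}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_{1,k},\dots,p_{N,k}$ be the punctures of $g_k$. We proceed in two steps.

\smallskip
\noindent{\bf Step 1.} \emph{A subsequence converges to a metric $g_\infty\in\mathcal M^6_N$ with positive necksizes.}

Along a subsequence, $p_{j,k}\to p_{j,\infty}$ for each $j$.
The limits form a set $\Lambda_\infty$ of $N$ points at mutual distances at least $\delta_1$.
We apply Proposition~\ref{prop:upper} in two fixed stereographic charts with distinct poles outside $\Lambda_\infty$.
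It bounds $U_k$ and all its derivatives on each compact subset of $\Ss^n\setminus\Lambda_\infty$, uniformly for large $k$.
By the Arzel\`a--Ascoli theorem, a further subsequence converges in $\mathcal C^\infty_{\rm loc}(\Ss^n\setminus\Lambda_\infty)$ to a solution $U_\infty$ to \eqref{eq:sphere}.
Proposition~\ref{prop:lower}\,(b) passes to the limit and gives
\[
U_\infty\geq c\,\ud_{g_0}(\cdot,\Lambda_\infty)^{-\gamma},\quad\text{that is,}\quad
g_\infty\geq c^{2/\gamma}\,\ud_{g_0}(\cdot,\Lambda_\infty)^{-2}g_0 .
\]
Hence $g_\infty$ is a complete metric on $\Ss^n\setminus\Lambda_\infty$, and its necksizes are at least $c$.
Closed $g_\infty$-balls are therefore compact, and $U_k/U_\infty\to1$ uniformly on each of them.
This implies Gromov--Hausdorff convergence for any base point in $\Ss^n\setminus\Lambda_\infty$.

\smallskip
\noindent{\bf Step 2.} \emph{The necksizes converge.}

Fix $j$, and choose rotations $O_k\to\mathrm{Id}$ with $O_kp_{j,\infty}=p_{j,k}$.
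Then $U_k\circ O_k\to U_\infty$ smoothly near the geodesic sphere of radius $\delta_1/2$ about $p_{j,\infty}$.
Evaluating \eqref{eq:poh} on this sphere shows that $\Prad(g_k,p_{j,k})\to\Prad(g_\infty,p_{j,\infty})$.

Let $a_k\leq b_k$ be the numbers $\varepsilon_j(g_k)$ and $\varepsilon_j(g_\infty)$, arranged in increasing order.
By Step~1, Proposition~\ref{prop:lower}\,(a) applies to $g_\infty$, with a possibly smaller $\delta_2$, as well as to $g_k$.
Proposition~\ref{prop:gap} then yields
\[
\tau(a_k,b_k)\leq\big|\Prad(g_k,p_{j,k})-\Prad(g_\infty,p_{j,\infty})\big|\longrightarrow0,
\]
the inequality being trivial if $a_k=b_k$.
One endpoint of $[a_k,b_k]$ is the fixed number $\varepsilon_j(g_\infty)$, and $\tau$ is positive on nondegenerate intervals and increasing under inclusion.
Hence $b_k-a_k\to0$.
We conclude that $\varepsilon_j(g_\infty)=\lim_k\varepsilon_j(g_k)\geq\delta_2$, and so $g_\infty\in\mathcal Q^6_{\delta_1,\delta_2}$.
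\end{proof}

\end{document}
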